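\documentclass[prb,twocolumn,amsmath,amssymb,eqsecnum]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\sgn{{\text{sgn}}}
\def\re{{\text{Re}}\,}
\def\cD{{\cal D}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\begin{document}
\title{Critical electric field for delocalization on a disordered cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The localization problem in a uniform electric field $F$ is solved for
electrons in a two-dimensional white-noise potential on a cylinder of
circumference $W$. The disorder may have any strength, and any odd number $N$
of transverse modes may be kept. There is a sharp threshold $F_c$. For $F<F_c$
all states are power-law localized. For $F>F_c$ none is localized, and the
spectral measure has Hausdorff dimension $1-F_c/F$. With time-reversal symmetry
$eF_c=(2\hbar/\tau W)[1-1/N+O(N^{-2})]$, where $\tau$ is the scattering time.
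An Aharonov-Bohm flux changes this to exactly $\hbar/\tau W$. The threshold
therefore has a finite limit as the transverse cutoff is removed, and it
vanishes as $1/W$ in the two-dimensional limit. These statements are proved
from the Hamiltonian, without replicas or a loop expansion.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:I}

Quantum interference localizes noninteracting electrons in a disordered wire,
and according to the scaling theory it does so in two dimensions as
well.\cite{AALR} An electron that moves down a potential gradient gains kinetic
energy, however, and its localization length grows as it moves. Whether
localization survives an electric field depends on the competition between
these two effects.

For a single channel the outcome is known. Prigodin,\cite{Prigodin} and Delyon,
Simon, and Souillard,\cite{DSS} found power-law localization in weak fields and
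delocalization in strong ones. Minami\cite{Minami} proved that the transition is
sharp for white noise. Frank and Larson\cite{FL} did so for random point
scatterers, and bounded the dimension of the spectral measure from below. The
transition has been observed with cold atoms.\cite{Berthet}

In two dimensions only approximate theories have been available, and they
disagree. Some find that a static field does not affect
localization,\cite{AAK} some find a nonzero critical field,\cite{LCC} and some
find that every field delocalizes.\cite{Kirkpatrick} Bleibaum and
Belitz\cite{BB} derived a nonlinear $\sigma$-model with a position-dependent
diffusivity, and showed that the field cuts off the weak-localization logarithm
at one-loop order. They concluded that an arbitrarily weak field delocalizes
the electrons. As they point out, their scaling analysis establishes the
instability of the zero-field fixed point, but not what replaces it.

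Here we treat the Hamiltonian of Ref.~\onlinecite{BB} nonperturbatively, on a
cylinder of arbitrary circumference $W$ and with an arbitrary transverse
cutoff. We determine the critical field, the decay of the eigenfunctions below
it, and the nature of the spectrum above it. The critical field is proportional
to $1/W$, uniformly in the cutoff. This proves that any given field delocalizes
all states of every sufficiently wide cylinder, and it gives the width at which
this happens. We know of no earlier exact determination of the threshold for
coupled channels.

Several of our tools come from earlier work. The reduction of a decaying
effective disorder to a homogeneous problem in $\ln x$ is familiar in one
dimension.\cite{Minami,KLS} Schulz-Baldes\cite{SB} used symplectic frames to
obtain a lower bound of order $1/N$ on the smallest Lyapunov exponent of a
weakly disordered strip at zero field. Bachmann, Butz, and De
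Roeck\cite{BBD} derived the isotropic model of Dorokhov, Mello, Pereyra, and
Kumar (DMPK)\cite{DMPK} by phase averaging in a scaling limit. Two further
problems arise here. With time-reversal symmetry the averaged dynamics is not
isotropic, and we obtain the smallest exponent from a stationarity identity for
a participation ratio. Also, above the threshold some solutions may still be
normalizable, and one must show that they never form eigenfunctions. The
corresponding question at zero field is discussed in Ref.~\onlinecite{GS}.

Section~\ref{sec:II} defines the model and states the results. The Lyapunov
exponents are calculated in Sec.~\ref{sec:III}, and their consequences for the
spectrum are derived in Sec.~\ref{sec:IV}. Section~\ref{sec:V} compares the
results with the $\sigma$-model. Two algebraic steps are given in appendices.

\section{Model, and statement of results}
\label{sec:II}

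\subsection{Hamiltonian}
\label{subsec:II.A}

Let $x$ point downhill, and let $y$ be periodic with period $W$. In units with
$\hbar=e=2m=1$ the Hamiltonian is
\be
H=-\partial_x^2+(-i\partial_y+2\pi\phi/W)^2-Fx+V(x,y)\ ,
\label{eq:H}
\ee
with $F>0$. The potential is Gaussian, with zero mean and
\be
\langle V({\bf r})V({\bf r}')\rangle=\sigma^2\delta({\bf r}-{\bf r}')\ ,
\quad \sigma^2=\frac{1}{2\pi\nu\tau}=\frac{2}{\tau}\ .
\ee
Here $\nu=1/4\pi$ is the two-dimensional density of states, and $\phi$ is the
flux through the cylinder in units of the flux quantum. The case $\phi=0$ is
that of Ref.~\onlinecite{BB}, and we label it by $\beta=1$. The case
$0<\phi<1/2$ is labeled by $\beta=2$.

White noise in two dimensions needs an ultraviolet regularization. We
regularize the transverse direction only, in either of two ways. The first is
to keep the Fourier modes with $|n|\le (N-1)/2$, where $N\ge3$ is odd. The
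second is to discretize $y$, which gives a ring of $N$ coupled wires with
spacing $W/N$. The transverse energies are
\be
\epsilon_n=\frac{4\pi^2}{W^2}(n+\phi)^2\quad\text{or}\quad
\epsilon_n=\frac{4N^2}{W^2}\sin^2\frac{\pi(n+\phi)}{N}\ ,
\ee
respectively. In both cases $H$ acts on $L^2({\mathbb R};{\mathbb C}^N)$ as
\be
H=-\frac{d^2}{dx^2}+h-Fx+V(x)\ ,\quad h={\rm diag}(\epsilon_n)\ ,
\label{eq:HN}
\ee
with
\be
V_{nm}\,dx=dB_{nm}=\frac{\sigma}{\sqrt W}\,db_{n-m}\ .
\ee
The $b_j=\bar b_{-j}$ are Brownian motions with $db_j\,db_l=\delta_{j,-l}\,dx$.
On the lattice, indices are taken modulo $N$.

\subsection{Results}
\label{subsec:II.B}

There is a number $c_N$, which depends only on $N$ and is the same for both
regularizations, such that
\be
1-\frac{6}{6N-1}\le c_N\le 1-\frac{1}{N+5}\ ,
\label{eq:cN}
\ee
and such that the critical field is
\be
F_c=\frac{\sigma^2}{W}\times
\begin{cases}c_N & (\beta=1)\ ,\\ 1/2 & (\beta=2)\ .\end{cases}
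\label{eq:Fc}
\ee
More precisely, for any $F,\sigma,W>0$ the following statements hold with
probability one.

(i) The spectrum of $H$ is the whole real line.

(ii) If $F<F_c$, the spectrum is pure point. Every eigenfunction obeys, for
$x\to+\infty$,
\be
|\psi(x)|^2+|\psi'(x)|^2/x=x^{-(1+F_c/F)/2+o(1)}\ .
\label{eq:decay}
\ee

(iii) If $F>F_c$, there are no eigenvalues, and the spectrum is singular
continuous with exact Hausdorff dimension $1-F_c/F$. That is, the spectral
measure is carried by a set of this dimension, and gives no weight to any set
of smaller dimension.

(iv) At any fixed energy, the Landauer conductance of a segment $x_0<x<L$,
with $x_0$ fixed and large enough for all channels to be open, is
\be
g(L)=L^{-F_c/2F+o(1)}\qquad (L\to\infty)\ .
\label{eq:g}
\ee

In particular, a cylinder with $W\ge\sigma^2/F$ has no localized states,
whatever the cutoff.

\subsection{Boundary conditions at infinity}
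\label{subsec:II.C}

The equation $H\psi=z\psi$ is a linear system for $(\psi,\psi'-B\psi)$ with
continuous coefficients. It therefore has a $2N$-dimensional space of $C^1$
solutions for every $z$.

Put $\tilde B(x)=\int_x^{x+1}B$, so that $V=(B-\tilde B)'+B(x+1)-B(x)$. Both
$B-\tilde B$ and $B(x+1)-B(x)$ are almost surely $O(\sqrt{\ln|x|})$. For
compactly supported $u$, an integration by parts then gives
\be
|\langle u,Vu\rangle|\le\tfrac12\|u'\|^2+C\int dx\,\ln(2+|x|)\,|u|^2\ ,
\label{eq:form}
\ee
where $C$ depends on the realization. If $H\psi=z\psi$, and $\chi$ is a real
cutoff function, the quadratic form of $H$ at $\chi\psi$ equals
$\re z\,\|\chi\psi\|^2+\|\chi'\psi\|^2$. Hence
\be
\|(\chi\psi)'\|^2\le\int dx\,[2Fx+C_z\ln(2+|x|)]\,|\chi\psi|^2
+2\|\chi'\psi\|^2 .
\label{eq:energy}
\ee
If $\psi$ is square integrable near one end of the cylinder, it follows that
the integral of $|\psi'|^2$ over $L<|x|<2L$ at that end is $O(L)$. For two such
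solutions, the mean over this interval of the Wronskian
\be
[\psi,\tilde\psi]=\psi^\dagger\tilde\psi'-\psi'^\dagger\tilde\psi
\ee
therefore tends to zero.

For $z=\pm i$ we have $[\psi,\psi]'=\mp2i|\psi|^2$, so there is no nonzero
solution in $L^2$. Thus $H$ is self-adjoint on its maximal domain. For real
$z=E$ the Wronskian is constant, so solutions that are square integrable at the
same end have Wronskian zero.

We write $\perp$ for the complement with respect to the Wronskian, and
$\Lambda(E)$ for the space of solutions that are square integrable at
$-\infty$. By Eq.~(\ref{eq:form}), $H-E$ is strictly positive far enough
uphill. The Dirichlet problem on such a half-line is solvable for every
boundary value. Hence $\dim\Lambda=N$ and $\Lambda^\perp=\Lambda$.

\section{Lyapunov exponents in the field}
\label{sec:III}

Throughout this section the energy $E$ is real and fixed.

\subsection{Transfer matrix}
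\label{subsec:III.A}

Let $\zeta_n$ be the outgoing Airy solution in channel $n$ for $V=0$. We
normalize it so that, for $x\to\infty$,
\bea
\zeta_n&=&(4Fx)^{-1/4}\,[e^{i\vartheta_n}+O(x^{-1/2})]\ ,\nonumber\\
\zeta_n'&=&i(Fx/4)^{1/4}\,[e^{i\vartheta_n}+O(x^{-1/2})]\ ,
\label{eq:Airy}\\
\vartheta_n&=&\theta(x)-\epsilon_n\sqrt{x/F}\ ,\quad
\theta=\frac{2}{3F}(E+Fx)^{3/2}\ .\nonumber
\eea
Then $\bar\zeta_n\zeta_n'-\bar\zeta_n'\zeta_n=i$. Define amplitudes
$\Phi=(a^+,a^-)$ by
\be
\psi_n=\zeta_na^+_n+\bar\zeta_na^-_{-n}\ ,\quad
\psi_n'=\zeta_n'a^+_n+\bar\zeta_n'a^-_{-n}\ .
\ee
Up to factors that are bounded above and below,
\be
|\Phi|^2\asymp x^{1/2}|\psi|^2+x^{-1/2}|\psi'|^2\ .
\label{eq:norm}
\ee
Variation of constants turns the Schr\"odinger equation into
\be
d\Phi=d{\cal G}\,\Phi\ ,\quad
d{\cal G}=\begin{pmatrix}-i\,dA^+&dZ\\ dZ^\dagger& i\,dA^-\end{pmatrix}\ ,
\label{eq:SDE}
\ee
where
\bea
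dA^+_{nm}&=&\bar\zeta_n\,dB_{nm}\,\zeta_m\ ,\nonumber\\
dA^-_{nm}&=&\zeta_{-n}\,dB_{-n,-m}\,\bar\zeta_{-m}\ ,\\
dZ_{nm}&=&-i\bar\zeta_n\,dB_{n,-m}\,\bar\zeta_{-m}\ .\nonumber
\eea
Since $(d{\cal G})^2=0$, the It\^o and Stratonovich readings of
Eq.~(\ref{eq:SDE}) agree. The matrices $dA^\pm$ are Hermitian and describe
forward scattering, while $dZ$ describes backscattering.

The transfer matrix $\cM(x)$ from $x_0$ to $x$ preserves
$[\psi,\psi]=i(|a^+|^2-|a^-|^2)$. For $\beta=1$, $dZ$ is symmetric and
$dA^-=d\bar A^+$. In that case $\cM$ also preserves the space $a^-=\bar a^+$ of
real solutions, and we work in that space.

Each entry of $d{\cal G}$ has variance $\kappa\,dx/x$ to leading order, with
\be
\kappa=\sigma^2/4FW\ .
\ee
The natural length variable is therefore $t=\kappa\ln x$.

\subsection{Evolution of frames}
\label{subsec:III.B}

By a frame we mean $N$ orthonormal vectors $\Phi$ whose Wronskians all vanish.
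They are the columns of a matrix
\be
{\cal F}=\frac{1}{\sqrt2}\begin{pmatrix}U_+\\ U_-\end{pmatrix}\ ,
\ee
with $U_\pm$ unitary. For $\beta=1$ we have $U_-=\bar U_+$. Gram-Schmidt
orthogonalization of an evolved frame gives $\cM{\cal F}_0={\cal F}X$. Here $X$
is upper triangular, with positive diagonal entries $\rho_1,\ldots,\rho_N$.

We differentiate this relation in the Stratonovich sense. Put
$dU_\pm=U_\pm\Omega_\pm$, with $\Omega_\pm$ anti-Hermitian, and
\be
Y=U_+^\dagger\,dZ\,U_-=P+iQ\ ,
\ee
with $P$ and $Q$ Hermitian. Equation~(\ref{eq:SDE}) becomes
$\Omega_\pm+dX\,X^{-1}=\mp iU_\pm^\dagger dA^\pm U_\pm+P\pm iQ$. The Hermitian
part of this equation determines the triangular matrix $dX\,X^{-1}$, and we
find
\bea
d\ln\rho_j&=&P_{jj}\ ,\label{eq:rho}\\
(\Omega_\pm)_{kj}&=&\mp i(U_\pm^\dagger dA^\pm U_\pm)_{kj}\pm iQ_{kj}
\nonumber\\
&&+\,\sgn(k-j)\,P_{kj}\ .\label{eq:Omega}
\eea

\subsection{Phase averaging}
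\label{subsec:III.C}

Let ${\cal O}$ be either a smooth function of the frame or one of the
$\ln\rho_j$. Its It\^o drift is a smooth function of the frame, and is linear
in the covariance of $d{\cal G}$. By Eq.~(\ref{eq:Airy}) the drift has the form
\be
\frac{\kappa}{x}\Bigl[\cL{\cal O}+\sum_\omega e^{i\omega(x)}{\cal O}_\omega
+O(x^{-1/2})\Bigr]\ .
\label{eq:drift}
\ee
The sum is finite, and the ${\cal O}_\omega$ are smooth functions of the frame.
Each phase is $\omega=p\,\theta(x)-\Delta\sqrt{x/F}$ with $(p,\Delta)\ne(0,0)$.
The operator $\cL$ collects the terms without a phase.

For large $x$ the function $1/x\omega'$ is monotonic and $O(x^{-1/2})$. Hence
$J(x)=\int_x^\infty e^{i\omega}dx'/x'$ is $O(x^{-1/2})$. We integrate by parts,
\be
\int\frac{dx}{x}\,e^{i\omega}{\cal O}_\omega
=-J{\cal O}_\omega+\int J\,d{\cal O}_\omega\ .
\ee
The last integral has a drift that is $O(x^{-3/2})$ and a variance rate that is
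$O(x^{-2})$, so it converges almost surely. The martingale part of ${\cal O}$
has quadratic variation $O(\ln x)$, so it is almost surely $o(\ln x)$. Thus
\be
{\cal O}(x)=\kappa\int_{x_0}^x\frac{dx'}{x'}\,\cL{\cal O}+o(\ln x)
\label{eq:average}
\ee
with probability one. No smallness of $\sigma$ or $F$ has been assumed.

The operator $\cL$ is the generator of Eqs.~(\ref{eq:rho}) and (\ref{eq:Omega})
when the oscillating terms of the covariance are dropped. The remaining
covariance is calculated in Appendix~\ref{app:A}. The products $dZ\,dZ$ and
$dZ\,dA^\pm$ vanish. For $\beta=2$,
\be
dZ_{nm}\,d\bar Z_{n'm'}=\delta_{nn'}\delta_{mm'}\,dt\ .
\label{eq:cov2}
\ee
For $\beta=1$, with $A=A^+$,
\bea
dZ_{nm}\,d\bar Z_{n'm'}&=&(\delta_{nn'}\delta_{mm'}+\delta_{nm'}\delta_{mn'}
-\delta_{nmn'm'})\,dt\ ,\nonumber\\
dA_{nm}\,dA_{n'm'}&=&(\delta_{nm'}\delta_{mn'}+\delta_{nm}\delta_{n'm'}
-\delta_{nmn'm'})\,dt\ .\nonumber\\
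\label{eq:cov1}
\eea
Here $\delta_{nmn'm'}$ is one if all four indices agree, and zero otherwise.
These last terms break the isotropy that DMPK assume. Notice that
Eqs.~(\ref{eq:cov2}) and (\ref{eq:cov1}) contain neither $E$ nor the
$\epsilon_n$.

\subsection{Growth of solutions}
\label{subsec:III.D}

The It\^o correction to Eq.~(\ref{eq:rho}) is
$\frac12\re(\Omega_+^\dagger Y+Y\Omega_-)_{jj}$. The forward scattering does
not contribute, since it is uncorrelated with $dZ$. The terms that mix $P$ and
$Q$ are purely imaginary. What remains is
\be
\cL\ln\rho_j\,dt=\sum_k\bigl[|Q_{kj}|^2+\sgn(k-j)\,|P_{kj}|^2\bigr]\ .
\ee
The averaged noise is invariant under $dZ\to i\,dZ$, so $P_{kj}$ and $Q_{kj}$
have the same variance. We call it $C_{kj}\,dt/2$, where
$C_{kj}\,dt=(|Y_{kj}|^2+|Y_{jk}|^2)/2$. Then
\be
\cL\ln\rho_j=\tfrac12C_{jj}+\sum_{k>j}C_{kj}\ .
\label{eq:Lrho}
\ee
For $\beta=2$, Eq.~(\ref{eq:cov2}) gives $C_{kj}=1$. For $\beta=1$,
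Eq.~(\ref{eq:cov1}) gives, with $U=U_+$,
\be
C_{kj}=1+\delta_{kj}-\sum_n|U_{nk}|^2|U_{nj}|^2\ .
\ee

For $\beta=1$ we need the long-distance average of this function. On $U(N)$,
$\cL$ is a sum of squares of vector fields. They include the fields
$U\mapsto-iAU$, with $A$ either the identity or an off-diagonal Hermitian
matrix, and these generate the Lie algebra of $U(N)$. Every solution of
$\cL^*\pi=0$ is therefore smooth,\cite{Hormander} and a nonnegative solution is
either strictly positive or zero.\cite{Bony} Consequently there is exactly one
stationary probability measure $\pi$. If we apply Eq.~(\ref{eq:average}) to a
countable $C^2$-dense set of functions, we see that every limit point of the
empirical distribution of $U$ in the variable $t$ is stationary. Averages over
$t$ thus converge almost surely to averages $\langle\cdot\rangle_\pi$.

It follows that $\ln\rho_j/\ln x$ tends to a nonrandom limit $\gamma_j$ for
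every fixed initial frame. For $\beta=2$ we have $\gamma_j=\kappa(N-j+1/2)$,
which is the DMPK spectrum. The last exponent is
\be
\gamma\equiv\gamma_N=\kappa\times
\begin{cases}1-\langle I\rangle_\pi/2&(\beta=1)\ ,\\ 1/2&(\beta=2)\ ,\end{cases}
\label{eq:gamma}
\ee
where $I=\sum_n|U_{nN}|^4$. We define $c_N=1-\langle I\rangle_\pi/2$, so that
\be
\gamma=F_c/4F>0\ .
\ee

The product $\rho_1\cdots\rho_j$ is the norm of $\wedge^j\cM$ applied to the
wedge product of the first $j$ columns of ${\cal F}_0$. The operator norm of
$\wedge^j\cM$ is attained on a vector of this type, because the $N$ leading
singular vectors of $\cM$ can be chosen to form a frame. Finitely many such
vectors span the linear hull of all of them. Therefore
$\ln\|\!\wedge^j\!\cM\|/\ln x\to\gamma_1+\cdots+\gamma_j$.

The singular values of $\cM$ come in reciprocal pairs $s_j^{\pm1}$. We conclude
that $s_j=x^{\gamma_j+o(1)}$, with $\gamma_1\ge\cdots\ge\gamma_N$. The
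conductance is $g=\sum_j4/(s_j+1/s_j)^2$, and matching to ideal leads changes
the $s_j$ by bounded factors only. This proves statement (iv).

For individual solutions we use Ruelle's theorem.\cite{Ruelle} It concerns
products $T_n\cdots T_1$ with $\limsup n^{-1}\ln\|T_n\|\le0$, whose singular
values all have exponential growth rates. It states that every nonzero vector
then has one of these rates. Moreover, the vectors with rate at most $\delta$
form a subspace, whose dimension is the number of singular values with rate at
most $\delta$.

Let $T_n$ be the transfer matrix across $[e^n,e^{n+1}]$. The total variance of
$d{\cal G}$ on this interval is bounded uniformly in $n$. By Doob's and
Gronwall's inequalities, the supremum of $\|\cM(x)\cM(e^n)^{-1}\|$ over the
interval has a bounded second moment. By the Borel-Cantelli lemma it is almost
surely $e^{o(n)}$, and the inverse matrix has the same norm. Thus every nonzero
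solution has an exponent $\delta\in\{\pm\gamma_j\}$, in the sense that
$|\Phi|=x^{\delta+o(1)}$.

We denote by
\be
\cD_-\subset\cD\subset\cD_+
\label{eq:flag}
\ee
the spaces of solutions with $\delta<-\gamma$, $\delta\le-\gamma$, and
$\delta\le\gamma$, respectively. Their dimensions are $d$, $N$, and $2N-d$,
with $d\le N-1$. Two solutions whose exponents have a negative sum have
Wronskian zero. Hence
\be
\cD^\perp=\cD\ ,\qquad \cD_+^\perp=\cD_-\ .
\label{eq:perp}
\ee

\subsection{The time-reversal invariant case}
\label{subsec:III.E}

We now prove Eq.~(\ref{eq:cN}). Let $u$ be the last column of $U$, and put
$w=u/\rho_N$ and $R=UU^T$. The matrix $R$ is unitary and symmetric, and
$R\bar w=w$. Equations~(\ref{eq:rho}) and (\ref{eq:Omega}) give the closed
Stratonovich system
\bea
dw&=&-i\,dA\,w-R\,d\bar Z\,w\ ,\\
dR&=&-i\,dA\,R-iR\,d\bar A+dZ-R\,d\bar Z\,R\ .\nonumber
\eea
With the covariance (\ref{eq:cov1}) we have $dA\,dA=dZ\,d\bar Z=N\,dt$ as
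matrices. The It\^o equation for $w$ is therefore
\be
dw=-i\,dA\,w-R\,d\bar Z\,w-Nw\,dt\ .
\ee

Since $I=\sum_n|w_n|^4/|w|^4$ is homogeneous, we may take $|w|=1$ at the point
where $\cL I$ is evaluated. Put $p_n=|w_n|^2$ and
$q_n=\sum_m|R_{nm}|^2p_m$. The $n$th components of $dA\,w$ and
$R\,d\bar Z\,w$ have variances $dt$ and $(1+p_n-q_n)\,dt$, respectively. Hence
\be
d|w_n|^2=[2-(2N-1)p_n-q_n]\,dt+d\xi_n\ ,
\ee
where $d\xi_n$ is the martingale part. The drifts add up to zero, and
$d|w|^2=d\xi\equiv\sum_nd\xi_n=-2\,\re(w^Td\bar Z\,w)$. From
Eq.~(\ref{eq:cov1}) we find
\bea
d\xi_n^2&=&2p_n(2-q_n)\,dt\ ,\nonumber\\
d\xi_n\,d\xi&=&\Bigl[4p_n-2\,\re\sum_m\bar w_nR_{nm}\,p_m\bar w_m\Bigr]dt\ ,\\
d\xi^2&=&(4-2I)\,dt\ .\nonumber
\eea
It\^o's formula gives
\bea
\cL I\,dt&=&2\sum_np_n[2-(2N-1)p_n-q_n]\,dt+\sum_nd\xi_n^2\nonumber\\
&&-\,4\sum_np_n\,d\xi_n\,d\xi+3I\,d\xi^2\ ,
\eea
that is,
\be
\cL I=8-(4N+2)I-6I^2-4K_1+8K_2\ .
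\label{eq:LI}
\ee
Here
\bea
K_1&=&\sum_{nm}p_n|R_{nm}|^2p_m\ ,\nonumber\\
K_2&=&\re\sum_{nm}p_n\bar w_n\,R_{nm}\,p_m\bar w_m\ .
\eea

The matrix $|R_{nm}|^2$ is doubly stochastic, so $0\le K_1\le I$. Unitarity of
$R$ gives $|K_2|\le\sum_np_n^3\le I^{3/2}$. Since $I\le1$, and since
$8s-6s^2\le8/3$ for all $s$, we obtain
\be
8-(4N+20)\,I\ \le\ \cL I\ \le\ 8-(4N-2/3)\,I\ .
\ee
Stationarity requires $\langle\cL I\rangle_\pi=0$. Therefore
\be
\frac{2}{N+5}\le\langle I\rangle_\pi\le\frac{12}{6N-1}\ ,
\ee
which is Eq.~(\ref{eq:cN}).

As a check, for $N=1$ one has $I=K_1=K_2=1$, and the right-hand side of
Eq.~(\ref{eq:LI}) vanishes. Equation~(\ref{eq:gamma}) then gives $c_1=1/2$,
which is the known threshold for a single channel.\cite{Minami,FL}

\section{Localization and delocalization}
\label{sec:IV}

\subsection{Regular energies}
\label{subsec:IV.A}

Section~\ref{sec:III} concerns a fixed energy, whereas the energies that carry
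the spectral weight depend on the disorder. For a given realization, we call
$E$ regular if the solutions have the exponents and the subspaces
(\ref{eq:flag}) found above, and if in addition
\be
\Lambda\cap\cD_-=\{0\}\ .
\label{eq:generic}
\ee
We claim that, with probability one, the irregular energies have zero Lebesgue
measure and zero spectral weight.

Fix an integer $K\ge1$, and write $V=V_0+\lambda\,1_{[-K,K]}$. Here $\lambda$
is the mean of $V_{00}$ over $[-K,K]$. It is Gaussian and independent of $V_0$.
The asymptotics at $+\infty$ do not depend on $\lambda$. At fixed $E$, let
$\Lambda_\lambda$ be the space of Cauchy data of $\Lambda$ at $x=K$, and
identify $\cD_-$ with its Cauchy data at $x=K+1$. The transfer matrix $T$ for
$(\psi,\psi')$ across $[K,K+1]$ is independent of $\cD_-$ and of the whole
family $\Lambda_\lambda$.

In Appendix~\ref{app:B} we show that $T$ has a density with respect to Haar
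measure on the group $G$. This group is $Sp(2N,{\mathbb R})$ for $\beta=1$,
where we use real solutions, and $SU(N,N)$ for $\beta=2$. It acts transitively
on the lines on which the Wronskian vanishes. These lines form a manifold of
real dimension $D_0=2\beta(N-1)+1$.

Condition (\ref{eq:generic}) fails for some $\lambda$ only if $T\ell=\ell'$ for
lines $\ell\subset\Lambda_\lambda$ and $\ell'\subset\cD_-$. The triples
$(\lambda,\ell,\ell')$ form a manifold of dimension at most
\be
1+\beta(N-1)+\beta(N-2)=D_0-\beta\ .
\ee
For each triple, the solutions $T$ form a coset of codimension $D_0$. The
exceptional $T$ thus lie in a smooth image of a manifold of dimension at most
$\dim G-\beta$, which has Haar measure zero. A fixed $E$ is therefore almost
surely regular for all $\lambda$ simultaneously.

By Fubini's theorem, for almost every $V_0$ there is a Borel set ${\cal B}$ of
Lebesgue measure zero, outside of which all energies are regular for all
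$\lambda$. We now use spectral averaging.\cite{averaging} Let $\mu_f^\lambda$
be the spectral measure of $H$ in a state $f$ that is supported in $[-K,K]$.
Then
\be
\int d\lambda\ \mu_f^\lambda({\cal B})\le|{\cal B}|\,\|f\|^2=0\ .
\ee
Hence $\mu_f({\cal B})=0$ almost surely. Letting $K$ run through the integers,
and $f$ through a countable dense set, proves the claim.

\subsection{Bounds on the spectral measure}
\label{subsec:IV.B}

Next we convert the growth of solutions into bounds on the resolvent, in the
spirit of Refs.~\onlinecite{JL} and \onlinecite{KL}. Let $E$ be regular, and
let $f\in L^2$ have compact support. Suppose that $(H-E)u=f$ has a solution
that is square integrable at $-\infty$, and has exponent at most $\delta$ at
$+\infty$.

Let $\chi$ be smooth, with $\chi=1$ for $x\le1$ and $\chi=0$ for $x\ge2$. Put
$u_L(x)=\chi(x/L)u(x)$. For large $L$ we have $(H-E)u_L=f+r_L$, where
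Eq.~(\ref{eq:norm}) gives
\be
\|u_L\|\le C+L^{1/4+\delta+o(1)}\ ,\quad \|r_L\|\le L^{-1/4+\delta+o(1)}\ .
\label{eq:quasi}
\ee
Let $G_\eta=(H-E-i\eta)^{-1}$. Since $\|G_\eta(H-E)\|\le1$, we have
$\|G_\eta f\|\le\|u_L\|+\|r_L\|/\eta$. Denote by $\mu_f(E,\eta)$ the weight of
the interval $[E-\eta,E+\eta]$, and choose $L=\eta^{-2}$. Then
\be
\mu_f(E,\eta)\le2\eta^2\|G_\eta f\|^2\le C\eta^2+\eta^{1-4\delta-o(1)}\ .
\label{eq:upper}
\ee

It remains to see which $\delta$ can be achieved. The solution of $(H-E)u=f$
that vanishes on the left coincides on the right with a homogeneous solution,
and we may add any element of $\Lambda$ to it. By Eqs.~(\ref{eq:perp}) and
(\ref{eq:generic}), $\Lambda+\cD_+$ is the whole solution space. So
$\delta=\gamma$ is possible at every regular energy.

If $\Lambda\cap\cD=\{0\}$, then $\Lambda+\cD$ is the whole space as well, and
$\delta=-\gamma$ is possible. In that case $\mu_f(E,\eta)=o(\eta)$. A measure
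gives no weight to the set on which its symmetric derivative vanishes. Hence
all of the spectral weight lies on
\be
S=\{E\ \text{regular}:\ \Lambda\cap\cD\ne\{0\}\}\ .
\ee

\subsection{Fields below the threshold}
\label{subsec:IV.C}

Let $F<F_c$, so that $4\gamma>1$. Solutions in $\cD$ obey
$|\psi|^2\le x^{-1/2-2\gamma+o(1)}$, and are square integrable at $+\infty$.
Every point of $S$ is thus an eigenvalue. So $S$ is countable, and the spectrum
is pure point.

An eigenvalue carries spectral weight, and is therefore regular. By
Sec.~\ref{subsec:II.C} its eigenfunctions lie in $\cD^\perp=\cD$, and by
Eq.~(\ref{eq:generic}) they do not lie in $\cD_-$. Their exponent is exactly
$-\gamma$. Together with Eq.~(\ref{eq:norm}) this proves statement (ii).

\subsection{Fields above the threshold}
\label{subsec:IV.D}

Let $F>F_c$, so that $4\gamma<1$. We use the theorem of Rogers and
Taylor.\cite{Last} For a finite measure $\mu$ and $0<\alpha<1$, it concerns the
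set on which $\limsup_{\eta\to0}\mu(E,\eta)/\eta^\alpha=\infty$. This set has
zero $\alpha$-dimensional Hausdorff measure. The restriction of $\mu$ to its
complement vanishes on every set of zero $\alpha$-dimensional measure.

Equation~(\ref{eq:upper}) with $\delta=\gamma$ gives
$\mu_f(E,\eta)\le\eta^{1-4\gamma-o(1)}$ at every regular energy. Hence no set
of dimension less than $1-4\gamma$ carries spectral weight. In particular there
are no eigenvalues.

For the converse, let $E\in S$, and let $u\ne0$ lie in $\Lambda\cap\cD$. In a
fixed countable dense set of compactly supported states there is an $f$ with
$\langle f,u\rangle\ne0$. Equation~(\ref{eq:quasi}) holds for $u$ with
$\delta=-\gamma$, and now $(H-E)u_L=r_L$. With $L=\eta^{-2}$ we find
\bea
|\langle f,u\rangle|&=&|\langle G_\eta f,(H-E+i\eta)u_L\rangle|\nonumber\\
&\le&\|G_\eta f\|\ \eta^{1/2+2\gamma-o(1)}\ .
\eea
Thus $\|G_\eta f\|^2\ge\eta^{-1-4\gamma+o(1)}$. On the other hand, a bound
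$\mu_f(E,\eta)\le C\eta^\alpha$ for all $\eta$ would imply
$\|G_\eta f\|^2\le C'\eta^{\alpha-2}$. No such bound can hold for
$1-4\gamma<\alpha<1$. For each such $\alpha$, $S$ is therefore covered by
countably many sets of zero $\alpha$-dimensional measure. Its dimension is at
most $1-4\gamma=1-F_c/F$, and statement (iii) follows.

Finally we prove statement (i), for any $F$. Let $E$ be regular, and let $u$ be
a solution with exponent $\delta$. Multiply $u$ by a fixed smooth bump function
of $x/L$ that is supported in $[1,2]$, and call the result $v_L$. As before,
$\|(H-E)v_L\|\le L^{-1/4+\delta+o(1)}$. Equations~(\ref{eq:energy}) and
(\ref{eq:norm}) give $\|v_L\|\ge L^{1/4+\delta-o(1)}$. Hence $E$ belongs to the
spectrum. The regular energies are dense, so the spectrum is the real line.

\section{Discussion}
\label{sec:V}

We have shown that a disordered cylinder in an electric field has a sharp
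delocalization transition, which occurs at all energies at once. In ordinary
units, and for many transverse modes, the threshold is
\be
eF_cW=\frac{2\hbar}{\beta\tau}\ .
\label{eq:final}
\ee
For $\beta=2$ this holds for every $N$, and for $\beta=1$ the relative
correction is $-1/N+O(N^{-2})$. Localization is lost when the potential drop
over a distance equal to the circumference becomes comparable to the level
broadening.

This result connects the two limits described in Sec.~\ref{sec:I}. Every
cylinder has a nonzero critical field, as a single channel does. The critical
field vanishes for $W\to\infty$, as the one-loop theory of Bleibaum and Belitz
suggests, and the dimension of the spectral measure then tends to one. The
exponents depend on $F$ and $W$ only through the product $FW$. This is
consistent with the scale dimension $[F]=1$ of Ref.~\onlinecite{BB}.

It is instructive to see why the cutoff drops out. The following argument uses
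the $\sigma$-model; it is a consistency check, and not part of the proof. On
scales large compared to $W$, the action of Ref.~\onlinecite{BB} becomes that
of a wire with a slowly varying localization length.\cite{EL} This length is
$\xi=2\pi\beta\nu_1D$, where $\nu_1$ is the density of states per unit length.
Both $\nu_1$ and the diffusivity $D$ are evaluated at the local kinetic energy
$\mu_x=E+Fx$.

In the Born approximation $D=\tau_x\langle v_x^2\rangle$, with
$1/\tau_x=2\pi\nu_1\sigma^2/W$. For any transverse dispersion, the $f$-sum rule
gives $\nu_1\langle v_x^2\rangle=2{\cal N}$, where ${\cal N}$ is the integrated
density of states. Hence
\be
\frac{2}{\xi}=\frac{\sigma^2}{\beta W}\,\frac{d\ln{\cal N}}{d\mu_x}\ ,\qquad
e^{-2\int dx/\xi}\propto{\cal N}^{-\sigma^2/\beta FW}\ .
\label{eq:sumrule}
\ee
Grabsch\cite{Grabsch} has recently found the first of these relations to be
exact for isotropic matrix white noise with $\beta=2$ and $F=0$.

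The norm of a decaying state is of order $\int dx\,\nu_1\,e^{-2\int dx/\xi}$,
which is proportional to $\int d{\cal N}\,{\cal N}^{-\sigma^2/\beta FW}$. This
integral converges for $F<\sigma^2/\beta W$, however ${\cal N}$ grows. With a
cutoff ${\cal N}\propto x^{1/2}$, and Eq.~(\ref{eq:sumrule}) reproduces
Eq.~(\ref{eq:g}) for large $N$. Without a cutoff ${\cal N}\propto x$, so the
power in Eq.~(\ref{eq:g}) should double, while the threshold stays the same.

For $\tau=1\,$ps and $W=1\,\mu$m, Eq.~(\ref{eq:final}) with $\beta=1$ gives
$F_c\approx13\,$V/cm. The transition requires phase coherence over lengths far
beyond $W$, so multimode atomic waveguides may be a more favorable setting than
semiconductors. A signature to look for is that breaking time-reversal symmetry
halves the critical field.

Some questions remain open. Our proofs apply at each finite $N$ and $W$, and
the limits $N\to\infty$ and $W\to\infty$ are taken afterwards, in
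Eq.~(\ref{eq:Fc}). We have not determined the spectrum of the renormalized
continuum operator itself, or that of the infinite plane. We have also not
decided whether the states are normalizable exactly at $F=F_c$. As in
Ref.~\onlinecite{BB}, interactions and inelastic scattering are not included.

\appendix

\section{Averaged covariance of the noise}
\label{app:A}

Each entry of $dZ$ contains the phase factor $e^{-2i\theta}$, and the entries
of $dA^\pm$ do not contain $\theta$. All terms of $dZ\,dZ$ and $dZ\,dA^\pm$
therefore oscillate.

A term of $dZ_{nm}\,d\bar Z_{n'm'}$ survives if and only if
\be
n+m=n'+m'\equiv j\ ,\quad
\epsilon_n+\epsilon_{-m}=\epsilon_{n'}+\epsilon_{-m'}\ ,
\ee
and it then equals $dt$. Put $p=n+\phi$. For the mode cutoff,
$\epsilon_n+\epsilon_{-m}$ at fixed $j$ is a nonconstant affine function of
$(p-j/2)^2$. On the lattice it is an affine function of
$\cos[2\pi(p-j/2)/N]$. The slope is proportional to $\cos(\pi j/N)$, which is
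nonzero because $N$ is odd.

In both cases we find $n'+\phi=p$ or $n'+\phi=j-p=m-\phi$, modulo $N$ on the
lattice. The second possibility does not occur for $0<\phi<1/2$. For $\phi=0$
it gives $(n',m')=(m,n)$. This proves Eq.~(\ref{eq:cov2}) and the first line of
Eq.~(\ref{eq:cov1}).

For $\phi=0$, a term of $dA_{nm}\,dA_{n'm'}$ survives if and only if
\be
n-m=m'-n'\equiv j\ ,\quad \epsilon_n-\epsilon_m=\epsilon_{m'}-\epsilon_{n'}\ .
\ee
For $j=0$ this always holds. For $j\ne0$, the difference
$\epsilon_n-\epsilon_{n-j}$ determines $n$. For the mode cutoff this is clear,
since the difference is linear in $n$. On the lattice it is a nonzero multiple
of $\sin[\pi(2n-j)/N]$. Equal values at $n\ne m'$ would require
$2(n+m'-j)=N$ modulo $2N$, which is impossible for odd $N$. Thus
$(n',m')=(m,n)$, and we obtain the second line of Eq.~(\ref{eq:cov1}).

\section{Distribution of the transfer matrix of a finite slab}
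\label{app:B}

Let ${\cal S}$ be the space of Hermitian $N\times N$ matrices for $\beta=2$.
For $\beta=1$ we use the basis of sines and cosines, and let ${\cal S}$ be the
space of real symmetric matrices. For $C\in{\cal S}$ we define
\bea
{\sf N}_C&=&\begin{pmatrix}0&0\\ C&0\end{pmatrix}\ ,\quad
{\sf U}_C=\begin{pmatrix}0&C\\ 0&0\end{pmatrix}\ ,\nonumber\\
{\sf L}_C&=&\begin{pmatrix}C&0\\ 0&-C\end{pmatrix}\ .
\eea
These matrices and the commutators $[{\sf L}_C,{\sf L}_{C'}]$ span the Lie
algebra of $G$.

The term $E+Fx$ in the Schr\"odinger equation amounts to a Cameron-Martin shift
of $b_0$. It does not affect absolute continuity, so we drop it. Then
\be
dT=({\sf D}\,dx+{\sf N}_{dB})\,T\ ,\qquad {\sf D}={\sf U}_1+{\sf N}_h\ .
\ee
Let $\mathfrak a$ be the smallest Lie algebra that contains ${\sf N}_V$ for all
possible values of $V$, and is invariant under commutation with ${\sf D}$. By
H\"ormander's theorem,\cite{Hormander} $T$ has a density if $\mathfrak a$ is
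the full Lie algebra of $G$.

The identity is a possible value of $V$. Hence $\mathfrak a$ contains
\be
[{\sf D},{\sf N}_1]={\sf L}_1\ ,\qquad
[{\sf D},{\sf L}_1]=2{\sf N}_h-2{\sf U}_1\ .
\ee
A further commutator with ${\sf L}_1$ gives $4{\sf N}_h+4{\sf U}_1$. So
$\mathfrak a$ contains ${\sf N}_h$ and ${\sf U}_1$ separately.

Let ${\cal J}$ be the space of all $C\in{\cal S}$ with
${\sf N}_C\in\mathfrak a$. The relations
\be
[{\sf U}_1,{\sf N}_C]={\sf L}_C\ ,\qquad
[{\sf N}_{C'},{\sf L}_C]={\sf N}_{CC'+C'C}
\ee
show that ${\cal J}$ is closed under anticommutators. It contains $1$, $h$, and
every $V$. It therefore contains all spectral projections $\Pi,\Pi'$ of $h$,
and all matrices $\Pi V\Pi'+\Pi'V\Pi$.

For $\beta=2$ the spectrum of $h$ is simple, and each off-diagonal element
$V_{nm}$ can take any complex value. Hence ${\cal J}={\cal S}$.

For $\beta=1$ the eigenspaces of $h$ are spanned by the modes $\pm n$. For
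$n>m>0$, the block of $V$ that connects $\pm n$ with $\pm m$ contains the
independent complex numbers $V_{nm}$ and $V_{n,-m}$. These fill the four real
parameters of that block. Likewise $V_{n0}$ fills the two parameters of the
block that connects $\pm n$ with $0$, and $V_{nn}$ and $V_{n,-n}$ fill the
three parameters of a diagonal block. Again ${\cal J}={\cal S}$.

Thus $\mathfrak a$ contains ${\sf N}_C$, ${\sf L}_C$, and
${\sf U}_C=[{\sf L}_C,{\sf U}_1]/2$ for every $C\in{\cal S}$. It is the full
Lie algebra, as required.

\end{document}
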